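\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\fall}[1]{^{\underline{#1}}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Top tautological group of the moduli space\\ of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove analogues of Faber's socle and top intersection conjectures for real curves of genus $g$ without real points. The tautological groups, with constant and with sign coefficients, vanish above cohomological degree $g-2$. For odd $g$ the group of degree $g-2$ is one-dimensional, and we compute all proportionalities in it.
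\end{abstract}

\section{Introduction}

The subject of this paper is the rational cohomology of the moduli space $\cN_g$ of real algebraic curves of genus $g\ge 2$ without real points. The quotient of such a curve by complex conjugation is the connected sum $N$ of $g+1$ projective planes. So this is also the cohomology of the mapping class group of $N$.

The stable part of this cohomology is known. By Wahl's stability theorem \cite{Wah08} and by \cite{GMTW09}, it is a polynomial ring in classes $\zeta_i$ of degree $4i$. Randal-Williams \cite{RW16} showed that the stable range extends to degree about $g/3$. In the other direction, the virtual cohomological dimension is $2g-3$ \cite{Iva87}. Looijenga's theorem \cite{Loo95} on complex curves shows that polynomials in the $\zeta_i$ vanish above degree $2g-4$, which adds nothing to this bound.

For complex curves the top of the tautological ring is described by Faber's socle and top intersection conjectures \cite{Fab99}, which are now theorems. We solve the corresponding problem for $\cN_g$. The vanishing bound drops from $2g-4$ to $g-2$. For odd $g$ there is exactly one tautological class in degree $g-2$, up to scale, and it has coefficients in a sign local system. As an application we find non-zero rational cohomology classes of odd degree, beginning in degree about $g/3$, for the group generated by the Dehn twists of $N$.

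The proof uses a real version of the double ramification cycle. It has real codimension $g$, half that of the usual one. The idea of spanning tautological groups by double ramification cycles with forgotten points is due to Ionel \cite{Ion02}. It was used for Faber's intersection numbers in \cite{BS11} and for the top group of $\cM_{g,n}$ in \cite{BSZ16}. Our relations come from the vanishing of an exterior power of a local system. This method goes back to Morita \cite{Mor89} and was developed in \cite{KM96,RW12}. Here it is applied to a local system of rank $g$ instead of $2g$. We detect the top class by integrating it over the circle of a Dehn twist. The result lies in the top tautological group of $\cM_{(g-1)/2,2}$, where a linear form from \cite{BSZ16} shows that it is non-zero.

\subsection{Tautological groups}

All cohomology is rational and all degrees are cohomological. We identify $\cN_g$ with $B\mathrm{Diff}(N)$, which is a classifying space for the mapping class group \cite{EE69}. Let $\pi\colon\cC\to\cN_g$ be the fibrewise orientation cover of the universal bundle. Its fibre $C$ is an oriented surface of genus $g$. The deck transformation $\sigma$ has no fixed points and reverses the orientation of the fibres. If $e\in H^2(\cC)$ is the Euler class of the vertical tangent bundle, then
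\[
\sigma^*e=-e,\qquad \pi_*\sigma^*=-\pi_*.
\]
Put $\zeta_i:=\frac12\pi_*(e^{2i+1})$, so that $\zeta_0=1-g$. The \emph{tautological ring} $R^*(\cN_g)\subset H^*(\cN_g)$ is the subring generated by the $\zeta_i$.

Let $V$ be the local system on $\cN_g$ whose fibre is the $(-1)$-eigenspace of $\sigma$ in $H_1(C)$. It has rank $g$ and is dual to $H_1(N)$. The local system $\det:=\Lambda^gV$ has monodromy $\pm1$. The kernel of this monodromy is the \emph{twist subgroup} $\cT_g$, the subgroup of index two generated by Dehn twists \cite{Lic65}. Thus
\[
H^*(\cT_g)=H^*(\cN_g)\oplus H^*(\cN_g;\det).
\]

The anti-invariant cohomology of $C$ vanishes in degree $0$. So, by the Leray spectral sequence, there is a unique class $\alpha\in H^1(\cC;V)$ with $\sigma^*\alpha=-\alpha$ whose restriction to a fibre is the projection $H_1(C)\to V$. We multiply classes in $H^*(-;\Lambda^*V)$ with the Koszul sign rule for the total degree. In particular, $\alpha$ is even.

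Denote by $\pi^n\colon\cC^n\to\cN_g$ the $n$-th fibre power. A subscript $i$ refers to its $i$-th factor. For $b\in\Q^n$ define the \emph{real double ramification cycle} by
\[
\DR(b):=\frac{1}{g!}(b_1\alpha_1+\dots+b_n\alpha_n)^g\in H^g(\cC^n;\det).
\]
This is the counterpart of Hain's formula \cite{Hai13} for divisors of the form $\sum b_i(x_i-\sigma x_i)$, whose classes lie in a subgroup of the Jacobian of real dimension $g$. The \emph{tautological module} $D^*(\cN_g)\subset H^*(\cN_g;\det)$ is the span of the classes
\begin{equation}\label{eq:generators}
\pi^n_*\bigl(\DR(b)\,e_1^{a_1}\cdots e_n^{a_n}\bigr),\qquad n\ge1,\quad b\in\Q^n,\quad a_i\ge0.
\end{equation}
It is a module over $R^*(\cN_g)$, because some $b_i$ may be zero. We call
\[
R^k(\cT_g):=R^k(\cN_g)\oplus D^k(\cN_g)\subset H^k(\cT_g)
\]
the \emph{tautological group} of degree $k$. Products of two classes from $D^*$ are not part of this definition. We also use the classes
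\[
\mu_l:=\pi_*(\alpha^l)\in H^{l-2}(\cN_g;\Lambda^lV),\qquad \tau:=\pi_*\DR(1)=\mu_g/g!.
\]
The $\mu_l$ are components of Johnson's higher invariants \cite{CF12}. They vanish if $l$ is even or $l=1$.

\subsection{Faber's conjectures}

Faber \cite{Fab99} made three predictions about the ring generated by the $\kappa$-classes on $\cM_g$.
\begin{itemize}
\item The ring vanishes above degree $2g-4$ and is one-dimensional in that degree. This was proved in \cite{Loo95,Fab97}.
\item The proportionalities in the top degree are given by an explicit formula. For a proof see, for example, \cite{BS11}.
\item The pairing into the top degree is perfect. Pixton \cite{Pix26} recently disproved this for $g=25$.
\end{itemize}
We are concerned with the first two.

\subsection{Faber's properties for real curves}

\begin{thm}[Socle]\label{thm:socle}
For every $g\ge2$ we have $R^k(\cT_g)=0$ for $k>g-2$. In particular, every polynomial in the classes $\zeta_i$ of degree greater than $g-2$ vanishes on $\cN_g$. If $g$ is odd, then $R^{g-2}(\cT_g)\cong\Q$, with basis $\tau$.
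\end{thm}

For $I\subset\{1,\dots,n\}$ write $b_I=\sum_{i\in I}b_i$ and $a_I=\sum_{i\in I}a_i$, and put $B=b_1+\dots+b_n$. Call $b$ \emph{generic} if no sum $\sum_{i\in I}\pm b_i$ with $I\neq\emptyset$ is zero. Define
\begin{equation}\label{eq:Phi}
\Phi(b;a):=\sum_{P}(-1)^{|P|-1}\frac{g\,B^{g+|P|-1}}{g+|P|-1}\prod_{I\in P}b_I^{\,|I|-a_I-1},
\end{equation}
where $P$ runs over the set partitions of $\{1,\dots,n\}$.

\begin{thm}[Top intersection]\label{thm:top}
Let $g$ be odd, let $b$ be generic and let $\sum a_i=n-1$. Then
\[
\pi^n_*\bigl(\DR(b)\,e_1^{a_1}\cdots e_n^{a_n}\bigr)=\frac12\sum_{s\in\{\pm1\}^n}\Bigl(\prod_{i=1}^ns_i^{a_i+1}\Bigr)\Phi(s_1b_1,\dots,s_nb_n;a)\cdot\tau .
\]
\end{thm}

The left-hand side is a polynomial in $b$, so the theorem determines it for all $b$. For a single $\zeta$-class the answer has a definite sign.

\begin{thm}\label{thm:zeta}
Let $n=2i+1$ and let $l_1,\dots,l_n$ be odd positive integers with sum $g$. Then
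\[
\zeta_i\,\mu_{l_1}\cdots\mu_{l_n}=-4^{i}\Bigl(\sum_{j=1}^n(l_j-1)\int_0^1\prod_{k\ne j}(s-s^{l_k})\,ds\Bigr)\mu_g .
\]
\end{thm}

If all $l_j\ge3$, the expression in brackets is positive. Hence $\mu_{l_1}\cdots\mu_{l_n}$ is a non-zero class of degree $g-2n$. For odd $g$, such $l_j$ exist whenever $n$ is odd and $3n\le g$.

\begin{corollary}
Let $g$ be odd. Then $H^k(\cN_g;\det)\ne0$, and therefore $H^k(\cT_g;\Q)\neq0$, for every $k\equiv g-2\pmod 4$ with $g/3\le k\le g-2$.
\end{corollary}

For $g=3$ this agrees with Stukow's computation \cite{Stu09} that the abelianization of $\cT_3$ has rank one. Two questions are left open. For even $g$ we do not determine the highest non-zero tautological group. We also do not claim that the bound $g-2$ is optimal for the ring $R^*(\cN_g)$ alone.

\subsection{Organization of the paper}

Section~\ref{sec:nonvanishing} shows that $\tau\ne0$. Section~\ref{sec:statements} reduces the rest of Theorem~\ref{thm:socle} to two propositions. Section~\ref{sec:DR} derives the relations on which everything else depends, and Section~\ref{sec:lemmas} contains two algebraic lemmas. The two propositions and Theorems~\ref{thm:top} and~\ref{thm:zeta} are proved in Section~\ref{sec:proofs}.

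\section{Non-vanishing of the top class}\label{sec:nonvanishing}

\begin{proposition}\label{prop:nonzero}
If $g=2h+1$ with $h\ge1$, then $\tau\neq0$.
\end{proposition}

Let $M$ be a smooth connected variety, finite and \'etale over $\cM_{h,2}$. Let $f\colon\Sigma\to M$ be the universal curve, with sections $p_1,p_2$, and let $J\to M$ be its Jacobian. Consider the map and the class
\[
a\colon\Sigma\to J,\quad x\mapsto\cO(2x-p_1-p_2),\qquad W:=f_*a^*[0_J]\in H^{2h-2}(M).
\]

\begin{lemma}\label{lem:W}
We have $W\ne0$.
\end{lemma}

\begin{proof}
For $h=1$ we have $W=4$. Let $h\ge2$. The equation $2x\sim p_1+p_2$ says that the curve is hyperelliptic, that $p_1$ and $p_2$ are conjugate and that $x$ is a Weierstrass point. This locus has dimension $2h$, so it has the expected codimension $h$ in $\Sigma$. Hence $W$ is the pull-back of a positive multiple of $[Z]$, where $Z\subset\cM_{h,2}$ is the irreducible locus of hyperelliptic curves with a conjugate pair. It suffices to show that $[Z]\ne0$.

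The class $\lambda_h\lambda_{h-1}\psi_1$ vanishes on every boundary divisor of $\oM_{h,2}$ \cite[Section~2]{BSZ16}. A class on $\oM_{h,2}$ that restricts to zero on $\cM_{h,2}$ is a push-forward from the normalization of the boundary \cite[8.2.8]{Del74}. So it is enough to show that $\lambda_h\lambda_{h-1}\psi_1$ has a non-zero integral over $\overline Z$.

Let $H_h\subset\cM_h$ be the hyperelliptic locus. The class $\psi_1$ has positive degree on a general fibre of $\overline Z\to\overline H_h$. Thus our integral is a positive multiple of $\int_{\overline H_h}\lambda_h\lambda_{h-1}$. This number is not zero: $\lambda_h\lambda_{h-1}$ vanishes on the boundary of $\oM_h$, the class $[H_h]$ is a non-zero multiple of $\kappa_{h-2}$ on $\cM_h$ \cite{FP00}, and $\int_{\oM_h}\kappa_{h-2}\lambda_h\lambda_{h-1}\ne0$ \cite{Fab97}.
\end{proof}

Let $\widehat\Sigma$ be the real oriented blow-up of $\Sigma$ along $p_1$ and $p_2$. The boundary of a fibre consists of the circles $S_1,S_2$ of tangent directions at these points. Let $q\colon\cP\to M$ be the circle bundle of maps $\varphi\colon S_1\to S_2$ that commute with rotations. Gluing $S_1$ to $S_2$ by $\varphi$ gives a non-orientable surface of Euler characteristic $-2h=1-g$. We obtain a map $\cP\to\cN_g$, and we use the same symbols for the pull-backs of $\cC,V,\alpha,\tau$ to $\cP$. A fibre of $\cC$ is $\widehat\Sigma\cup\sigma\widehat\Sigma$, with $v\in S_1$ identified with $\sigma(\varphi v)$. Proposition~\ref{prop:nonzero} follows from Lemma~\ref{lem:W} and the next lemma.

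\begin{lemma}
The local system $\det$ is trivial on $\cP$, and $q_*\tau$ is a non-zero multiple of $W$.
\end{lemma}

\begin{proof}
In a fibre, $H_1(\widehat\Sigma)$ injects into $H_1(C)$. It meets its $\sigma$-image in the line spanned by $[S_1]$, and $\sigma[S_1]=[S_2]=-[S_1]$. So it contains no non-zero $\sigma$-invariant vector. Its dimension is $g$, hence it projects isomorphically onto $V$.

Let $\T\to M$ parametrize pairs $(L,\iota)$, where $L$ is a line bundle of degree zero and $\iota\colon L_{p_1}\to L_{p_2}$ is an isomorphism up to a positive factor. This is the generalized Jacobian with modulus $p_1+p_2$, divided by $\mathbb R_{>0}$. It is a circle bundle over $J$ and a bundle of oriented $g$-dimensional tori over $M$. The Abel--Jacobi map identifies the first homology of these tori with $H_1(\widehat\Sigma)=V$ \cite[Chapter~V]{Ser88}. In particular, $\det$ is trivial.

Let $\xi\in H^1(\T;V)$ be the class that is the identity on the fibres and vanishes on the zero section. Multiplication by an integer $m$ satisfies $[m]^*\xi=m\xi$. For a suitable generator of $\det$ we have
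\begin{equation}\label{eq:zero}
\xi^g/g!=[0_\T].
\end{equation}
Indeed, both sides have degree one on the fibres and are fixed by $[2]_*$, while $[2]_*$ acts on the $j$-th cohomology of a fibre by $2^{g-j}$.

Given $\varphi$, choose local coordinates $z_i$ at $p_i$ with $\varphi(\partial_{z_1})=\partial_{z_2}$. For $x\ne p_1,p_2$ the function $z_i$ is a frame of $a(x)$ at $p_i$. Put
\[
A(x,\varphi):=\bigl(a(x),\ z_1\mapsto z_2\bigr)\in\T .
\]
Suppose that $x$ tends to $p_1$ in the direction $v$, where $|v|=1$. We have $z_1=x^2\cdot z_1/(z_1-x)^2$, and the frame $z_1/(z_1-x)^2$ tends to $z_1^{-1}$. The same computation applies at $p_2$. So $A$ extends to $\widehat\Sigma\times_M\cP$, with
\[
A(v,\varphi)=\bigl(\cO(p_1-p_2),\ v^2z_1^{-1}\mapsto z_2\bigr),\qquad
A(\varphi v,\varphi)=\bigl(\cO(p_2-p_1),\ z_1\mapsto v^2z_2^{-1}\bigr).
\]
These two points add up to zero. Therefore $A$ extends to a continuous map $\cC\to\T$ with $A\circ\sigma=-A$. The class $A^*\xi$ is anti-invariant and is twice the identity on $H_1(\widehat\Sigma)$, so it equals $2\alpha$. By \eqref{eq:zero},
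\[
2^g\tau=\pi_*A^*[0_\T].
\]

Since $h\ge1$, the bundle $\cO(p_1-p_2)$ is non-trivial. So $A^{-1}(0)$ is disjoint from the gluing circles, and $A^*[0_\T]$ is a sum of two classes supported in the interiors of the two halves of $\cC$. Both $\sigma$ and $[-1]$ reverse the orientation of the fibres, because $g$ is odd. Hence these two classes have the same push-forward.

On the first half, $A$ is a map of circle bundles over $a\colon\Sigma\setminus(p_1\cup p_2)\to J$, and it is a homeomorphism on each circle. Integration along circles commutes with this pull-back, also in cohomology with supports, and it sends $[0_\T]$ to $\pm[0_J]$. We conclude that $q_*\tau=\pm2^{1-g}W$.
\end{proof}

\section{Socle property: two statements}\label{sec:statements}

\begin{proposition}\label{prop:span}
The module $D^*(\cN_g)$ is spanned over $\Q$ by the products $\mu_{l_1}\cdots\mu_{l_n}$ with $n\ge1$ and $\sum l_i=g$.
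\end{proposition}

\begin{proposition}\label{prop:ring}
If $4d\ge g-1$, then $R^{4d}(\cN_g)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
The product $\mu_{l_1}\cdots\mu_{l_n}$ has degree $g-2n$. By Proposition~\ref{prop:span}, the module $D^*$ vanishes above degree $g-2$ and $D^{g-2}$ is spanned by $\tau$. The ring $R^*(\cN_g)$ lives in degrees divisible by $4$, and it vanishes above degree $g-2$ by Proposition~\ref{prop:ring}. If $g$ is odd, then $R^{g-2}(\cN_g)=0$ by parity, and $\tau\ne0$ by Proposition~\ref{prop:nonzero}.
\end{proof}

\section{Real double ramification cycles}\label{sec:DR}

\subsection{Basic relations}

For $i\ne j$ let $\Delta_{ij}\in H^2(\cC^n)$ be the class of the diagonal $x_i=x_j$, and put
\[
\eta_{ij}:=\tfrac12(\Delta_{ij}-\sigma_j^*\Delta_{ij}),\qquad \eta_{ii}:=\tfrac12e_i.
\]
Since $\sigma$ has no fixed points, $\eta_{ii}$ is the restriction of $\eta_{ij}$ to the diagonal. Note that $\sigma_i^*\Delta_{ij}=-\sigma_j^*\Delta_{ij}$.

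\begin{lemma}\label{lem:basic}
Let $b,c\in\Q^n$. The following relations hold on $\cC^n$:
\begin{align}
\DR(b)\sum_{j=1}^nb_j\Bigl(\eta_{ij}-\frac{e_j}{2-2g}\Bigr)&=0&&\text{for every }i,\label{eq:rel1}\\
\Bigl(\sum_{i,j=1}^nc_ib_j\eta_{ij}\Bigr)^E&=0&&\text{if }\textstyle\sum c_i=0\text{ and }E>g.\label{eq:rel2}
\end{align}
\end{lemma}

\begin{proof}
Contraction with a class $\beta\in H^1(-;V^*)$ is an even derivation $\iota_\beta$ of $H^*(-;\Lambda^*V)$. The anti-invariant cohomology of $C$ is $V^*$ in degree $1$ and $\Q e$ in degree $2$. The class $\eta_{12}$ is anti-invariant under $\sigma_2$. So the Leray--Hirsch theorem for the first projection $\cC^2\to\cC$ gives
\[
\eta_{12}=\iota_{\beta_1}\alpha_2+\gamma e_2
\]
for some $\beta\in H^1(\cC;V^*)$ and $\gamma\in\Q$. Integrating over the second factor, we find $\gamma=1/(2-2g)$. This is a form of the contraction formula of \cite{KM96}. By pull-back, $\iota_{\beta_i}\alpha_j=\eta_{ij}-e_j/(2-2g)$ for all $i$ and $j$, including $i=j$.

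Put $x=\sum b_j\alpha_j$. Since $V$ has rank $g$, we have $x^E=0$ for $E>g$. Applying $\iota_{\beta_i}$ to $x^{g+1}$ gives \eqref{eq:rel1}. Applying $(\sum c_i\iota_{\beta_i})^E$ to $x^E$ gives \eqref{eq:rel2}.
\end{proof}

\subsection{Multiplication by an Euler class}

Put $L=\frac1{1-g}\sum b_je_j$ and
\[
\br{b;a;k}:=\pi^n_*\bigl(\DR(b)\,L^k\,e_1^{a_1}\cdots e_n^{a_n}\bigr).
\]
This is a polynomial in $b$. For $i\ne j$ and $s=\pm1$, let $\br{b;a;k}^s_{ij}$ be the bracket with $n-1$ points in which the $j$-th point is deleted and $(b_i,a_i)$ is replaced by $(b_i+sb_j,\,a_i+a_j)$. Let $\delta_i$ be the $i$-th unit vector.

\begin{lemma}\label{lem:recursion}
We have
\begin{align}
b_i\br{b;a+\delta_i;k}&=\br{b;a;k+1}-\sum_{j\ne i}\sum_{s=\pm1}s^{a_j}b_j\br{b;a;k}^s_{ij},\label{eq:R1}\\
(g-1+n)\br{b;0;k+1}&=\sum_{i=1}^n\sum_{j\ne i}\sum_{s=\pm1}b_j\br{b;0;k}^s_{ij}.\label{eq:R2}
\end{align}
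\end{lemma}

\begin{proof}
By \eqref{eq:rel1}, the class $b_ie_i-L+\sum_{j\ne i}b_j(\Delta_{ij}-\sigma_j^*\Delta_{ij})$ annihilates $\DR(b)$. Multiply by $L^k\prod e_j^{a_j}$ and push forward. The class $\Delta_{ij}$ produces $\br{b;a;k}^{+}_{ij}$. The involution $\sigma_j$ changes the signs of $e_j$ and of the push-forward, and it replaces $b_j$ by $-b_j$ in $\DR(b)L^k$. So $-\sigma_j^*\Delta_{ij}$ produces $(-1)^{a_j}\br{b;a;k}^-_{ij}$. This proves \eqref{eq:R1}. To get \eqref{eq:R2}, put $a=0$, sum over $i$ and use $\sum b_ie_i=(1-g)L$.
\end{proof}

\subsection{A generating series for the relations among the $\zeta_i$}

Let $f=\sum f_{a,l}(y)u^az^l$, where the sum is over $a,l\ge0$ with $a+l$ odd. We treat the $f_{a,l}$ and their derivatives in $y$ as independent variables and work with formal power series in them. The \emph{order} of a monomial is the total number of derivatives in it. Define
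\[
\mathcal Z:=\exp(u\partial_y\partial_z)\exp(f/u)\big|_{z=0}.
\]
Let $\theta$ be the linear map defined by $\theta(u^{2i})=4^{-i}\zeta_i$ for $i\ge0$.

\begin{lemma}\label{lem:graphs}
The series $\log\mathcal Z$ contains only even non-negative powers of $u$. For $E>g$, the part of order $E$ of $\exp\theta(\log\mathcal Z)$ is a total derivative in $y$.
\end{lemma}

\begin{proof}
The expression
\begin{equation}\label{eq:pushed}
\pi^n_*\Bigl[\frac1{E!}\Bigl(\sum_{i,j}c_ib_j\eta_{ij}\Bigr)^E\prod_i(e_i/2)^{a_i}\Bigr]
\end{equation}
is a polynomial in $b$ and $c$. Let it act on $\prod_if_{a_i,l_i}(y)z^{l_i}$, with $c_i$ and $b_i$ acting on the $i$-th factor as $\partial_y$ and $\partial_z$. Then set $z=0$, divide by $n!$, and sum over $n$, $E$ and all $a_i,l_i$ with $a_i+l_i$ odd. Call the result $\mathcal G$. For $E>g$ the polynomial \eqref{eq:pushed} is divisible by $\sum c_i$, by \eqref{eq:rel2}. So the part of $\mathcal G$ of order $E$ is a total derivative.

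Expanding the $E$-th power writes $\mathcal G$ as a sum over directed graphs, with an edge $i\to j$ for each factor $c_ib_j\eta_{ij}$. The vertex $i$ has $l_i$ incoming edges. The series $\mathcal Z$ is a sum over the same graphs, with the push-forward replaced by $u^{E+\sum a_i-n}$. In both sums the weights are multiplicative over connected components. For a connected graph with $n$ vertices, the exponent $m=E+\sum a_i-n=\sum(a_i+l_i-1)$ is even and non-negative. By the exponential formula, it remains to show that the push-forward attached to this graph is $\theta(u^m)$.

For each edge that is not a loop, choose one of the two terms of $\eta_{ij}$. As $\sigma$ has no fixed points, the product of the chosen classes vanishes unless there are signs $s_i$ such that the second term is chosen exactly when $s_i\neq s_j$. There are $2^{n-1}$ such choices. Let $\sigma_s$ apply $\sigma$ to the factors with $s_i=-1$. The class on an edge $i\to j$ is then $\frac12s_j\sigma_s^*\Delta_{ij}$. This also holds for loops, with $\Delta_{ii}=e_i$. Removing $\sigma_s^*$ from under the push-forward gives the total sign $\prod s_i^{a_i+l_i+1}=1$. Hence the push-forward equals
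\[
2^{n-1}\,2^{-E-\sum a_i}\,\pi_*(e^{m+1})=\theta(u^m).\qedhere
\]
\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

We write $x\fall{k}=x(x-1)\cdots(x-k+1)$. Let $v_0,\dots,v_d$ be the standard basis of $\Q^{d+1}$, and set $v_m=0$ for $m>d$. Put $x_m=-\frac12-2m$ and define a unipotent operator $\Omega$ by
\[
\Omega v_m=\sum_{i\ge0}\frac{x_m\fall{3i}}{i!}\,v_{m+i}.
\]
Give the $j$-th coordinate $X_j$ on $\Q^{d+1}$ the weight $j$.

\begin{lemma}\label{lem:witt}
Let $d\ge1$ and let $H\in\Q[X_0^{\pm1},X_1,\dots,X_d]$ be homogeneous of weight $d$. If $H\circ\Omega$ has no terms of weight less than $d$, then $H=0$.
\end{lemma}

\begin{proof}
The difference $H\circ\Omega-H$ consists of terms of weight less than $d$, so $H\circ\Omega=H$. The linear operators $A$ such that the vector field $X\mapsto AX$ kills $H$ form a Lie algebra $\mathfrak a$. For $i\ge1$ define $A_iv_m=x_m\fall{2i+1}v_{m+i}$. Then
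\[
A_iA_jv_m=(x_m-2j)\,x_m\fall{2i+2j+1}\,v_{m+i+j},\qquad [A_i,A_j]=2(i-j)A_{i+j}.
\]
Moreover, $\Omega=1+A_1+\frac12A_1^2-\frac32A_2+\cdots$, where the omitted terms raise the index by at least $3$.

The part of weight $d-1$ of the equation $H\circ\Omega=H$ says that $A_1\in\mathfrak a$. So $H$ is also invariant under $\exp(-A_1)\Omega=1-\frac32A_2+\cdots$, and the part of weight $d-2$ of this equation gives $A_2\in\mathfrak a$. Taking commutators, we get $A_i\in\mathfrak a$ for all $i\geq 1$.

If $H\ne0$, let $i\ge1$ be the largest index such that $H$ depends on $X_i$. The derivative of $H$ along $A_i$ is $(-\frac12)\fall{2i+1}X_0\,\partial H/\partial X_i$. It is not zero, which is a contradiction.
\end{proof}

Let $\Phi_{ij}(b;a)$ be the function \eqref{eq:Phi} for $n-1$ points, with the $j$-th point deleted and $(b_i,a_i)$ replaced by $(b_i+b_j,a_i+a_j)$.

\begin{lemma}\label{lem:Phi}
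We have
\[
b_i\Phi(b;a+\delta_i)=\Phi(b;a)-\sum_{j\ne i}b_j\Phi_{ij}(b;a),\qquad
\Phi(b;0)=\frac{g!\,(n-1)!}{(g+n-1)!}B^{g+n-1}.
\]
\end{lemma}

\begin{proof}
Let $t_P$ be the term of $\Phi(b;a)$ indexed by $P$, and let $I$ be the block of $P$ containing $i$. The corresponding term of $\Phi(b;a+\delta_i)$ is $t_P/b_I$. The terms of $\Phi_{ij}$ are indexed by the partitions with $j\in I$, and they also equal $t_P/b_I$. So the first identity holds term by term.

The weighted Cayley formula for rooted forests reads $\sum_Px^{|P|-1}\prod_{I\in P}b_I^{|I|-1}=(x+B)^{n-1}$. It gives $\Phi(b;0)=gB^g\int_0^1t^{g-1}(B-tB)^{n-1}dt$, which is the second identity.
\end{proof}

\section{Proofs of the main statements}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:span}}

The class $\br{b;0;0}$ is a linear combination of the products $\mu_{l_1}\cdots\mu_{l_n}$. Let $b$ be generic. Then all $b_i$ are non-zero, and the vectors obtained by merging two points are again generic. If $a\ne0$, equation \eqref{eq:R1} expresses $\br{b;a;k}$ through brackets with smaller $n$, or with the same $n$ and smaller $\sum a_i$. If $a=0$ and $k>0$, equation \eqref{eq:R2} expresses it through brackets with smaller $n$, the sum being empty for $n=1$.

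By induction, the class \eqref{eq:generators} lies in the required span for generic $b$. It is a polynomial in $b$ and generic vectors are Zariski dense, so the same is true for all $b$.\qed

\subsection{Proof of Proposition~\ref{prop:ring}}

Let $4d\ge g-1$, so that $d\ge1$, and let $\ell$ be a linear form on $R^{4d}(\cN_g)$. Define
\[
F(X_0,\dots,X_d):=X_0^{1-g}\;\ell\Bigl(\Bigl[\exp\theta\log\Bigl(1+\sum_{j=1}^d\frac{X_j}{X_0}u^{2j}\Bigr)\Bigr]_{4d}\Bigr),
\]
where $[\,\cdot\,]_{4d}$ is the part of cohomological degree $4d$. The function $F$ is homogeneous of degree $1-g$ and of weight $d$. It contains only negative powers of $X_0$. The first $d$ coefficients of the logarithm are algebraically independent, so $F=0$ implies $\ell=0$. We must therefore prove that $F=0$.

We first derive a family of relations. They play the role that the Faber--Zagier relations \cite{PP13} play for $\cM_g$.

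\subsubsection{A residue relation}

Let $\rho=\sum\rho_{a,m}(y)u^az^m$, where $a+m$ is even, and put $p=1-q'$ for a further function $q(y)$. For a series $\phi=\sum\phi_mz^m$ define
\[
S[\phi]:=\sum_{m\ge0}\bigl(up^{-1}\partial_y\bigr)^m(\phi_m/p).
\]
Write $S:=S[\rho\exp(z^3/u)]=\sum_{j\ge0}S_ju^{2j}$. Then $S_0=\rho_{0,0}/p$. Each $S_j$ is linear in the $\rho_{a,m}$ and their derivatives, with coefficients in $\Q[p^{\pm1},p',p'',\dots]$. Put
\[
\cF:=p\,F(S_0,\dots,S_d).
\]

\begin{lemma}\label{lem:residue}
Substitute $p=2y$, and substitute arbitrary polynomials for the $\rho_{a,m}$, with $\rho_{0,0}(0)\ne0$. Then the residue of $\cF$ at $y=0$ vanishes.
\end{lemma}

\begin{proof}
At first we keep $q$ and $\rho$ formal and expand around $q=0$, $\rho=1$. Apply Lemma~\ref{lem:graphs} to
\[
f=z\,q(y)+z^3+u\log\rho .
\]
This is legitimate, since a graph of degree $4d$ has at most $d$ vertices of type $z^3$. With $\phi=\rho\exp(z^3/u)$ we get
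\[
\mathcal Z=\sum_{m\geq 0}(u\partial_y)^m\sum_{k\geq 0}\frac{\partial_y^k(q^k\phi_m)}{k!}.
\]
Let $Y$ be the formal solution of $Y=y+q(Y)$. Lagrange's formula states that
\begin{equation}\label{eq:lagrange}
\sum_{k\ge0}\frac{\partial_y^k(q^kG)}{k!}=\frac{G(Y)}{p(Y)}
\end{equation}
for every function $G$. Since $dy=p(Y)\,dY$, it gives $\mathcal Z=S(Y)$. Hence
\[
\ell\bigl([\exp\theta(\log\mathcal Z)]_{4d}\bigr)=\cF(Y)/p(Y).
\]
By \eqref{eq:lagrange} again, the right-hand side differs from $\cF$ by a total derivative. So, by Lemma~\ref{lem:graphs}, every part of $\cF$ of order greater than $g$ is a total derivative.

Variational derivatives kill total derivatives and preserve the order. Thus $\delta\cF/\delta\rho_{a,m}$ has degree at most $g$ in $q'$. On the other hand, it is a Laurent polynomial in $p=1-q'$, with coefficients polynomial in $p',p'',\dots$, in $\rho_{0,0}^{-1}$, and in the coefficients of $\rho$ and their derivatives. A Laurent polynomial whose Taylor series at $p=1$ terminates is a polynomial. So $\delta\cF/\delta\rho_{a,m}$ contains no negative powers of $p$.

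Finally, $\cF$ is homogeneous of degree $1-g$ in $\rho$. Euler's identity and integration by parts give
\[
(1-g)\cF=\sum_{a,m}\rho_{a,m}\frac{\delta\cF}{\delta\rho_{a,m}}+\partial_y\mathcal H,
\]
where $\mathcal H$ is a differential polynomial in which $p$ and $\rho_{0,0}$ are inverted. Now make the substitution. The sum becomes regular at $y=0$, and the derivative has no residue.
\end{proof}

\subsubsection{Explicit form}

Rename the variable $y$ to $t$, so that $p=2t$ and $p^{-1}\partial_t=\partial_x$ for $x=t^2$. Write $\rho=\sum\rho_{a,m,k}u^az^mt^k$. Differentiating the powers of $x$, we find $S_j=\frac12t^{-1-6j}X_j(t)$, where
\begin{equation}\label{eq:X}
X_j(t)=\sum_{k\ge0}\ \sum_{a+m+2i=2j}\rho_{a,m,k}\,\frac{\bigl(\frac{k-1}2\bigr)\fall{m+3i}}{i!}\;t^{3a+m+k}.
\end{equation}
By the two homogeneities of $F$, we have $\cF=2^gt^{g-6d}F(X(t))$. Lemma~\ref{lem:residue} therefore says that
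\begin{equation}\label{eq:coefficient}
[t^w]\,F(X(t))=0\qquad\text{for all $\rho$ with }\rho_{0,0,0}\ne0,
\end{equation}
where $w=6d-g-1$.

We claim that \eqref{eq:coefficient} for $w$ implies \eqref{eq:coefficient} for $w-2$. The Leibniz rule gives $S[x\phi-u\partial_z\phi]=x\,S[\phi]$. So replacing $\rho$ by
\[
\rho+\varepsilon\,(t^2-3z^2-u\partial_z)\rho
\]
multiplies every $X_j(t)$ by $1+\varepsilon t^2$, and it multiplies $F(X(t))$ by $(1+\varepsilon t^2)^{1-g}$. The claim follows by differentiating at $\varepsilon=0$.

\subsubsection{End of the proof}

The assumption $4d\ge g-1$ means that $w\ge2d-2$. Take
\[
\rho=\varepsilon t+\sum_{m=0}^d\frac{r_m}{(-\frac12)\fall{2m}}\,z^{2m},\qquad r_0\neq0.
\]
By \eqref{eq:X},
\[
X(t)=\varepsilon t\,v_0+\Omega\,(r_0,\,r_1t^2,\dots,r_dt^{2d}).
\]

Suppose that $w$ is even, and put $\varepsilon=0$. The coefficients of $t^0,t^2,\dots,t^{2d-2}$ in $F(X(t))$ vanish. So $F\circ\Omega$ has no terms of weight less than $d$, and $F=0$ by Lemma~\ref{lem:witt}.

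Suppose that $w$ is odd, so that $w\ge2d-1$. The coefficients of $\varepsilon t,\varepsilon t^3,\dots,\varepsilon t^{2d-1}$ vanish. So Lemma~\ref{lem:witt} applies to $\partial F/\partial X_0$ and shows that this derivative is zero. As $F$ contains only negative powers of $X_0$, we again get $F=0$.\qed

\subsection{Proof of Theorem~\ref{thm:top}}

Denote by $\Psi(b;a)$ the coefficient of $\tau$ on the right-hand side of the theorem. We prove more generally that
\begin{equation}\label{eq:general}
\br{b;a;k}=\Psi(b;a)\,\tau\qquad\text{if }k+\textstyle\sum a_i=n-1.
\end{equation}
For $n=1$ both sides equal $b_1^g\tau$, because $g$ is odd. For generic $b$, equations \eqref{eq:R1} and \eqref{eq:R2} reduce all the other brackets of this degree to the case $n=1$. So it suffices to check that $\Psi$ satisfies these equations.

Apply the first identity of Lemma~\ref{lem:Phi} to $(s_1b_1,\dots,s_nb_n)$, multiply by $\frac12\prod s_k^{a_k+1}$ and sum over the signs. The left-hand side becomes $b_i\Psi(b;a+\delta_i)$, and the first term on the right becomes $\Psi(b;a)$. In the term indexed by $j$, put $s_j=s_is$. Then the merged point has multiplicity $s_i(b_i+sb_j)$, and
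\[
s_i^{a_i+1}s_j^{a_j+1}\cdot s_jb_j=s_i^{a_i+a_j+1}\cdot s^{a_j}b_j .
\]
This gives \eqref{eq:R1}.

The second identity of Lemma~\ref{lem:Phi} implies $(g-1+n)\Phi(b;0)=\sum_{i}\sum_{j\ne i}b_j\Phi_{ij}(b;0)$ for $n\ge2$. The same summation over signs turns this into \eqref{eq:R2}.\qed

\subsection{Proof of Theorem~\ref{thm:zeta}}

We use $n+1$ points, numbered from $0$ to $n$. For now $n\ge0$ is arbitrary. Fix an odd polynomial $U(z)\neq0$. For $0\le m\le n$ and a polynomial $\phi(z)$, let $K^n_m(\phi)$ be the result of the linear substitution
\[
b_0^{l_0}b_1^{l_1}\cdots b_n^{l_n}\longmapsto\phi^{(l_0)}(0)\,U^{(l_1)}(0)\cdots U^{(l_n)}(0)
\]
in the polynomial $\br{b;(m,0,\dots,0);n-m}$. Since $U'$ is even, the two values of $s$ contribute equally to \eqref{eq:R1}. That equation becomes
\begin{equation}\label{eq:K}
K^n_{m+1}(\phi')=K^n_m(\phi)-2n\,K^{n-1}_m(\phi U'),\qquad m<n.
\end{equation}
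Equation \eqref{eq:general} with $a=0$ and Lemma~\ref{lem:Phi} give $K^n_0(\phi)=2^nn!\,[z^{g+n}](\phi U^n)\cdot\mu_g$.

Put $\omega(z)=z-tU(z)$, and define
\[
I_0\phi=\frac{\phi}{\omega'},\qquad I_m\phi=\int_0^z\frac{(\omega(z)-\omega(x))^{m-1}}{(m-1)!}\,\phi(x)\,dx\quad\text{for }m\ge1.
\]
We claim that, with all expressions expanded in powers of $t$,
\begin{equation}\label{eq:Kformula}
K^n_m(\phi)=2^nn!\,[t^nz^{g-1}]\Bigl(\frac{\omega'}{\omega}\,I_m\phi\Bigr)\cdot\mu_g .
\end{equation}
For $m=0$ this is the formula above. If $\phi(0)=0$, integration by parts gives $I_{m+1}(\phi')=I_m(\phi\,\omega')$. Hence the right-hand side of \eqref{eq:Kformula} satisfies \eqref{eq:K} for such $\phi$. Every polynomial is the derivative of such a $\phi$, so the claim follows by induction on $m$.

Now let $m=n=2i+1$ and $\phi=1$. The left-hand side of \eqref{eq:Kformula} is $2\zeta_i$ times the $\Lambda^gV$-component of $(\pi_*U(\alpha))^n$. On the right, $Q(t):=I_n1$ is a polynomial in $t$ of degree at most $n-1$, and
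\[
\frac{\omega'}{\omega}=\frac{U'}{U}+\frac{1-zU'/U}{z-tU}.
\]
Therefore
\[
[t^n]\Bigl(\frac{\omega'}{\omega}Q\Bigr)=\Bigl(1-\frac{zU'}{U}\Bigr)\frac{U^n}{z^{n+1}}\,Q\Bigl(\frac zU\Bigr)
=\frac{U-zU'}{(n-1)!\,z}\int_0^1\bigl(U(sz)-sU(z)\bigr)^{n-1}ds .
\]
As $n-1$ is even, we obtain
\[
\zeta_i\,\bigl[(\pi_*U(\alpha))^n\bigr]_{\Lambda^gV}=-2^{n-1}n\,[z^g]\Bigl((zU'-U)\int_0^1\bigl(sU(z)-U(sz)\bigr)^{n-1}ds\Bigr)\mu_g .
\]
Put $U=\sum_j\varepsilon_jz^{l_j}$, take the coefficient of $\varepsilon_1\cdots\varepsilon_n$ and divide by $n!$. This gives the formula of the theorem.\qed

\end{document}
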